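\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\irr}{\operatorname{irr}}

\title{Distribution-free Multiple Testing without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multiple testing in a sparse location model whose null distribution is unknown. Arias-Castro and Chen showed that the optimal boundary for threshold procedures can be reached if that distribution is symmetric and asymptotically generalized Gaussian. We construct a procedure that takes only the data as input and reaches this boundary without symmetry. For unimodal noise, light-tailed or heavy-tailed, we prove more. Under mild regularity conditions, its risk is asymptotically equivalent to the smallest risk of any procedure that knows the null distribution, the number of effects and their size. This holds in the critical window and also when the risk vanishes, up to a remainder of optimal order. Counterexamples show that unimodality and regularity of the tail cannot be dropped. One of them disproves a conjecture of Arias-Castro and Chen.
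\end{abstract}

\section{Introduction}\label{sec:intro}

Most multiple testing procedures, including that of \citet{bh} (BH), start from P-values and therefore from a known null distribution. That distribution is often in doubt \citep{efron}. \citet{ac} showed that in a sparse location model it need not be known, provided it is symmetric about $0$. The procedure of \citet{bc} (BC), which counts negative observations to estimate the number of false discoveries, then has vanishing risk in the same first-order region as BH.

We improve this result in two ways. First, we remove the assumption of symmetry. Second, for unimodal noise we replace the first-order boundary by the exact asymptotic value of the risk, and we compete with all procedures, not only those based on a threshold.

\subsection{The risk of a multiple testing procedure}

We observe
\begin{equation}\label{model}
X_i=Z_i+\mu\,\mathbb{I}\{i\in\F\},\qquad i=1,\dots,n.
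\end{equation}
The $Z_i$ are IID with an atomless law $Q$ and survival function $\Psi$, and $\mu>0$. The set $\F$ of false nulls is independent of the $Z_i$ and uniform among subsets of size $m$. Throughout, $n\ge3$ and $1\le m\le n/\log n$. In asymptotic statements $Q$ is fixed while $m$ and $\mu$ vary with $n$.

A procedure, possibly randomized, maps the data to a set $\R$ of rejected indices. Its loss is the sum of its false discovery and false non-discovery proportions,
\[
\frac{|\R\setminus\F|}{|\R|}+\frac{|\F\setminus\R|}{m}\qquad(0/0=0),
\]
and $\risk(\R)$ is the expected loss. The \emph{oracle risk} $R_*=R_*(Q,n,m,\mu)$ is the infimum of the risk over all procedures, including those that depend on $Q$, $m$ and $\mu$. Rejecting nothing shows that $R_*\le1$.

\subsection{The normal model and its relatives}

The law $Q$ is \emph{asymptotically generalized Gaussian} (AGG) with exponent $\gamma>0$ if $x^{-\gamma}\log\Psi(x)\to-1/\gamma$ as $x\to\infty$. The usual parameterization is
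\begin{equation}\label{param}
m=\lfloor n^{1-\beta}\rfloor,\qquad \mu=(\gamma r\log n)^{1/\gamma},\qquad 0<\beta<1,\quad r>0.
\end{equation}
For $\gamma\ge1$, \citet{ac} proved that threshold procedures fail when $r<\beta$. When $r>\beta$, they proved that BH has vanishing risk, and that BC does too if $Q$ is symmetric. They conjectured that the lower bound extends to all procedures.

Two later works sharpen this. \citet{rrjw} found the best rate of the risk among threshold procedures, up to constants, for generalized Gaussian tails. BH and BC attain it at a level chosen according to $(\beta,r)$. \citet{acr} obtained the sharp minimax constant over all procedures in the critical window, for normal noise and some other families, and allowed unequal means. Their procedures are given the null distribution.

The procedure $\hat\R$ of Section~\ref{sec:proc}, which we call the \emph{shift procedure}, is given nothing. Our general results specialize as follows.

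\begin{cor}\label{cor:normal}
Let $Q$ be standard normal, with distribution function $\Phi$.
\begin{enumerate}
\item[(a)] If $m/\log n\to\infty$ and $\mu=\sqrt{2\log(n/m)}+\theta$ with $\theta$ fixed, then $\risk(\hat\R)$ and $R_*$ both tend to $1-\Phi(\theta)$.
\item[(b)] Under \eqref{param} with $\gamma=2$ and $\beta<r<(1+\sqrt{1-\beta})^2$,
\[
\risk(\hat\R)\sim R_*\sim\frac{2r^{3/2}}{(r^2-\beta^2)\sqrt{\pi\log n}}\;n^{-(r-\beta)^2/(4r)}.
\]
\end{enumerate}
\end{cor}

The limit in (a) is the one found by \citet{acr}; what is new is that it is attained with an unknown null. The range in (b) extends up to the boundary for exact recovery of $\F$. \citet{acr} also show that no procedure adapts to the rate of the risk over their parameter sets. There is no conflict, because in \eqref{model}, as in \citet{ac}, the effects share one size.

\subsection{Multiple testing without symmetry}

BC uses the reflected sample as a stand-in for the true nulls. We use the translated sample as a stand-in for the false nulls. In \eqref{model} the false nulls form a shifted copy of the noise, and the bulk of the data shows the shape of that copy with a sample much larger than $m$. Unimodality serves to locate the copy.

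Earlier work on unknown nulls uses other structure. \citet{rv} determine when BH can be mimicked if the null is normal with unknown mean and variance, or has a known shape and unknown location. \citet{xiang} and \citet{xw} study local error rates under symmetry. Mixtures of two translates of an unknown density were studied by \citet{bmv} and \citet{hwh}, for symmetric densities and fixed weights. For a known null, \citet{cya} and \citet{gs} observed that thresholds can be suboptimal when the tails are heavy. We know of no earlier procedure that attains the oracle risk over a nonparametric class of asymmetric nulls in this model.

\subsection{Content}

Section~\ref{sec:oracle} computes the oracle risk. Section~\ref{sec:proc} defines the shift procedure, and Section~\ref{sec:perf} states its guarantees. Section~\ref{sec:limits} shows what no procedure can do. All proofs are in Section~\ref{sec:proofs}.

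\section{The oracle risk}\label{sec:oracle}

For a Borel set $A$, put
\[
H(A)=(n-m)Q(A),\qquad S(A)=mQ(A-\mu),\qquad G=H+S.
\]
These are the expected numbers of true nulls, false nulls and observations in $A$. The actual numbers are $N_0(A)$, $N_1(A)$ and $N(A)$. If $Q$ has density $f$, we write $h$ and $s$ for the densities of $H$ and $S$.

A procedure with $mv$ false discoveries and $mt$ missed effects has loss
\[
\varphi(v,t)=t+\frac{v}{v+1-t}.
\]
Accordingly, let $v(A)=H(A)/m$, $t(A)=S(A^c)/m$ and $\ell(A)=v(A)+t(A)$, and define
\[
\rho=\inf_A\varphi(v(A),t(A)),\qquad
\ell_*=\inf_A\ell(A)=\frac1m\int\min(h,s),\qquad
\zeta=\frac{\log n}{m}.
\]
A density is \emph{unimodal} if it is nondecreasing to the left of some point, called a mode, and nonincreasing to its right.

\begin{thm}\label{thm:oracle}
There is an absolute constant $C$ such that $|\sqrt{R_*}-\sqrt\rho|\le C\sqrt\zeta$ for every density $f$. In particular, if $Q$ is AGG with a unimodal density and $r<\beta$ in \eqref{param}, then $R_*\to1$.
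\end{thm}

This result serves as our benchmark. Its proof rests on the familiar fact that one should rank hypotheses by posterior probability; see \citet{sc} and \citet{nw}. It confirms the conjecture of \citet{ac} for unimodal noise. Theorem~\ref{thm:limits}(a) shows that the conjecture is false in general.

\section{The shift procedure}\label{sec:proc}

\paragraph{Step 1: fitting the model.}
A \emph{candidate} consists of a unimodal density $\tilde f$, an integer $1\le\tilde m\le n/\log n$ and a number $\tilde\mu>0$. It defines measures $\tilde Q,\tilde H,\tilde S,\tilde G$ as above. It is \emph{compatible} with the data if
\begin{equation}\label{compat}
\sup_{I\text{ interval}}\Big|\sqrt{N(I)}-\sqrt{\tilde G(I)}\Big|<4\sqrt{\log n}.
\end{equation}
Let $\irr(\tilde f)$ be the infimum of those $\eta\in[0,1]$ for which there is $\kappa\in[0,1]$ with
\begin{equation}\label{irr}
|\tilde f(x+1)-\kappa\tilde f(x)|\le\eta\tilde f(x)\quad\text{whenever}\quad\sup_{y\ge x}\tilde f(y)\le(\log n)^{-1/2}.
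\end{equation}
Set $\irr(\tilde f)=1$ if there is no such $\eta$. Select a compatible candidate whose irregularity $\irr(\tilde f)$ is within $1/n$ of the infimum over compatible candidates,\footnote{The selection can be made measurable. Compatibility is an open condition in $L^1\times\mathbb{N}\times\bbR$. For each rational $q$, fix a countable dense subset of the candidates with $\irr<q$, and search the union of these subsets in a fixed order.} and put $\hat\mu=\lceil n\tilde\mu\rceil/n$. If no candidate is compatible, use the gap rule below.

\paragraph{Step 2: choosing the rejection region.}
We estimate the number of false nulls in a set $A$ by
\[
D(A)=\frac{\tilde m}{n-\tilde m}\,N\big((A-\hat\mu)\setminus A\big).
\]
Removing $A$ keeps most of the false nulls out of the reference sample. Writing $N=N(A)$ and $D=D(A)$, the estimated loss is
\[
\hat L(A)=1-\frac{D}{\tilde m}+\begin{cases}(N-D)/N,&N>D,\\ (N-D)/\tilde m,&N\le D.\end{cases}
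\]
Let $b=\hat\mu/n$. For an integer $k\ge1$, let $J=\lceil3k\log n\rceil$, and let $\A_k(\hat\mu)$ consist of the sets
\[
[\tau,y_0)\cup\bigcup_{j\in\mathcal J}[y_j,y_{j+1}),\qquad y_j=a+b(1+1/k)^j,
\]
where $\tau\le a$ belong to the grid $b\mathbb{Z}\cap[-\hat\mu,2\hat\mu]$ and $\mathcal J\subset\{0,\dots,J-1\}$. Choose $(\hat k,\hat A)$ to minimize
\begin{equation}\label{pen}
\hat L(A)+k^2\,\frac{\log n}{\tilde m}\qquad\text{over }1\le k\le n,\quad A\in\A_k(\hat\mu).
\end{equation}
The output is $\hat\R=\{i:X_i\in\hat A\}$.

\paragraph{The gap rule.}
Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics. Choose $j$ to maximize $X_{(j)}/X_{(4j)}$ over $(\log n)^2\le j\le\min(n/\log n,n/4)$, and reject when $X_i\ge(X_{(j)}+X_{(4j)})/2$. Reject nothing if this range is empty or some denominator is not positive.

\medskip
Several ingredients have precedents. Step~1 is a confidence region for the null in the spirit of \citet{rv}, built from interval counts as in multiscale inference \citep{dw}. The estimate $D$ resembles the first term of the inversion series of \citet{bmv}. Geometric cells for decreasing densities are due to \citet{birge}, and \eqref{pen} is a standard form of penalized selection.

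\section{The performance of the shift procedure}\label{sec:perf}

We first show that the boundary $r=\beta$ is reached with no symmetry and with no restriction on $\gamma$. Here $Q$ need not have a density.

\begin{thm}\label{thm:agg}
Let $Q$ be AGG with any exponent $\gamma>0$. Under \eqref{param} with $r>\beta$, $\risk(\hat\R)\to0$.
\end{thm}

Our main result replaces the AGG assumption by unimodality.

\begin{Def}
Let $\U$ be the class of continuous unimodal densities whose support is unbounded on the right. For $f\in\U$ we consider two conditions.
\begin{itemize}
\item[(F)] For some $\eta>0$, the function $\sqrt{\min(f,\eta)}$ is locally absolutely continuous with a square-integrable derivative.
\item[(T)] The ratio $f(x+1)/f(x)$ has a limit $\kappa\in[0,1]$ as $x\to\infty$.
\end{itemize}
\end{Def}

Condition (F) is weaker than finite Fisher information. Both conditions hold for the generalized Gaussian densities with any exponent, for the logistic, Gumbel, Student and lognormal densities, and for gamma densities with shape above $2$.

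\begin{thm}\label{thm:main}
Let $f\in\U$.
\begin{enumerate}
\item[(a)] If $m/\log n\to\infty$ and $R_*\to0$, then $\risk(\hat\R)\to0$.
\item[(b)] Under {\rm(F)}, there is a constant $C_f$ such that, for all $n$, $m$ and $\mu$,
\[
\risk(\hat\R)\le C_f\Big(R_*+\frac{\log n}{m}\Big).
\]
Moreover, if $R_*\to0$ and $mR_*/\log n\to\infty$, then $\risk(\hat\R)/R_*\to1$.
\item[(c)] Under {\rm(T)}, if $m/\log n\to\infty$ and $\limsup R_*<1$, then $\risk(\hat\R)-R_*\to0$.
\end{enumerate}
Consequently, under {\rm(F)} and {\rm(T)},
\[
\frac{\risk(\hat\R)}{R_*}\to1\qquad\text{whenever}\qquad\limsup R_*<1\quad\text{and}\quad\frac{mR_*}{\log n}\to\infty.
\]
\end{thm}

\begin{rem}
With heavy tails the procedure does much better than thresholding. For Cauchy noise and $m/\log n\to\infty$, part (a) gives vanishing risk as soon as $\mu\gg\sqrt{n/m}$, since then $\ell_*\to0$. A fixed threshold needs $\mu\gg n/m$.
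\end{rem}

\begin{rem}
Unlike BC, the shift procedure does not control the false discovery rate at a prescribed level. When $R_*\to1$, so that the oracle is no better than rejecting nothing, we have only the trivial bound $2$ on its risk. We also make no claim of computational efficiency.

Protection under the global null is easy to add: reject nothing if \eqref{compat} holds for some unimodal density with $\tilde m=0$. For any unimodal noise and no effects, the probability of a rejection is then at most $2/n$, by Lemma~\ref{lem:conc}. Theorem~\ref{thm:agg} and Theorem~\ref{thm:main}(a,b) remain true, because Lemma~\ref{lem:unimodal} and the proof of case (I) of Lemma~\ref{lem:ident} rule out $\tilde m=0$.
\end{rem}

\section{The limits of adaptation}\label{sec:limits}

One would like Theorem~\ref{thm:main} to hold for every density, or at least for every unimodal one, and with no remainder. No procedure achieves this.

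\begin{thm}\label{thm:limits}
Let $\R$ be any procedure, defined for every $n$, that depends on the data only.
\begin{enumerate}
\item[(a)] Let $\gamma>0$ and $0<r<\beta<1$. There is a continuous, symmetric AGG density with exponent $\gamma$ for which, under \eqref{param}, $R_*\to0$ and $\limsup\risk(\R)\ge1$.
\item[(b)] There are $f\in\U$ and a sequence of triples $(n,m,\mu)$, with $n\to\infty$ and $m\asymp\sqrt n$, along which $\limsup R_*\le0.89$ and $\liminf\risk(\R)\ge1$.
\item[(c)] Let $f$ be the Cauchy density and $m=o(\log n)$. There is a sequence $\mu$ for which $R_*\to0$ and $\liminf\risk(\R)\ge1$.
\end{enumerate}
\end{thm}

Part (a) disproves the conjecture of \citet{ac}, since some procedure has vanishing risk although $r<\beta$. It also shows that unimodality cannot be dropped from Theorem~\ref{thm:main}(a), even under symmetry. Part (b) shows that (T) cannot be dropped from Theorem~\ref{thm:main}(c). Part (c) shows that the remainder in Theorem~\ref{thm:main}(b) cannot be replaced by $a_n/m$ with $a_n=o(\log n)$: take $a_n\ll m\ll\log n$.

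\section{Proofs}\label{sec:proofs}

The letter $C$ denotes a constant that may change from line to line. We pass to subsequences freely. When $Q$ has a density $f$, we write
\[
\eps=\frac{m}{n-m},\qquad u_n(x)=\frac{h(\mu+x)}{m}=\frac{f(\mu+x)}{\eps},\qquad\text{so that}\qquad\ell_*=\int\min(u_n,f).
\]
We also put $\psi=\min(\varphi,1)$ and $\psi(A)=\psi(v(A),t(A))$.

\subsection{Preliminaries}

\begin{lem}\label{lem:conc}
If $W$ is a sum of independent Bernoulli variables with mean $w$, then $\P(|\sqrt W-\sqrt w|>x)\le2e^{-x^2}$. Next, consider at most $n$ independent real variables with atomless laws, and let $M(I)$ be the expected number of them in $I$. With probability at least $1-2/n$, the square root of the number in $I$ differs from $\sqrt{M(I)}$ by less than $4\sqrt{\log n}$, uniformly over intervals $I$.
\end{lem}

\begin{proof}
The first claim is Chernoff's bound together with $y\log(y/w)-y+w\ge(\sqrt y-\sqrt w)^2$. For the second, cut the line into intervals of $M$-mass $1$. Every interval lies between two unions of consecutive pieces whose masses are within $2$ of its own. Apply the first claim with $x^2=3\log n$ to the at most $n^2$ such unions.
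\end{proof}

\begin{lem}\label{lem:phi}
The function $\psi$ is continuous and nondecreasing in each argument, and $\sqrt\psi$ is $2$-Lipschitz in each of $\sqrt v$ and $\sqrt t$. With $\ell=v+t$, we have $\ell/(1+\ell)\le\varphi\le4\ell$, and $\varphi\le\ell/(1-\ell)$ if $\ell<1$. Hence $R_*\le4\ell_*$. Also, $\rho\to0$ if and only if $\ell_*\to0$, and then $\rho\sim\ell_*$.
\end{lem}

\begin{proof}
Only the Lipschitz property needs proof. Put $p=1-t$. Where $\varphi<1$ we have $v<p(v+p)$. Thus $\partial_t\varphi=1+v/(v+p)^2\le2$, and $t\le\varphi$ gives $\partial\sqrt\varphi/\partial\sqrt t\le2$. Next,
\[
\frac{\partial\sqrt\varphi}{\partial\sqrt v}=\frac{p\sqrt v}{(v+p)^2\sqrt\varphi}.
\]
If $p\ge1/2$, use $\varphi\ge v/(v+p)$. If $p<1/2$, use $\varphi\ge1/2$ and $\sqrt v\le v+p$. In both cases the derivative is at most $\sqrt2$.
\end{proof}

\begin{lem}\label{lem:hopeless}
If $Q\{x:u_n(x)\ge Kf(x)\}\to1$ for every $K$, then $\rho\to1$. Here $f$ may vary with $n$.
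\end{lem}

\begin{proof}
If $\psi(A)\le1-\delta$, then $Q(A-\mu)\ge\delta$ and $v(A)\le1/\delta$. But $v(A)=\int_{A-\mu}u_n\ge K(\delta-o(1))$ for every $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

\paragraph{Upper bound.}
Reject the observations in a fixed set $A$. By Lemmas~\ref{lem:conc} and~\ref{lem:phi}, with probability at least $1-4/n$ the minimum of the loss and $1$ is at most $(\sqrt{\psi(A)}+4\sqrt\zeta)^2$. If this bound is below $1$, it bounds the loss itself. Otherwise we reject nothing instead. Thus $R_*\le(\sqrt\rho+4\sqrt\zeta)^2+8/n$, and $1/n\le\zeta$.

\paragraph{Lower bound.}
First let each index belong to $\F$ independently with probability $m/n$. Given the data, the memberships are independent with probabilities $p(X_i)$, where $p=s/(h+s)$. Define
\[
U(y)=\tfrac1nG\{x:p(x)>p(y),\text{ or }p(x)=p(y)\text{ and }x\ge y\}.
\]
Since $G$ is atomless, $U(X_i)$ is uniform on $[0,1]$. Moreover $U(x)<U(y)$ implies $p(x)\ge p(y)$.

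Given a procedure $\R$, let $\R'$ consist of the $|\R|$ indices with the smallest $U(X_i)$. Let $V,T$ be the numbers of false discoveries and missed effects of $\R$, and let $V',T'$ be those of $\R'$. Given the data and any randomization, these are sums of independent Bernoulli variables. The conditional means of $V$ and $T$ are at least those of $V'$ and $T'$. By Lemma~\ref{lem:conc}, outside an event of probability $8n^{-3}$,
\[
\sqrt V\ge\sqrt{V'}-2\sqrt{3\log n},\qquad\sqrt T\ge\sqrt{T'}-2\sqrt{3\log n}.
\]
Conditioning on $|\F|=m$ gives the model \eqref{model}. This event has probability at least $1/(n+1)$, as $m$ is a mode of the binomial law. So the inequalities still hold with probability $1-C/n$ in our model.

Now $\R'=\{i:X_i\in A\}$ for a random set of the form $A=\{U\le q\}$. Apply the second part of Lemma~\ref{lem:conc} to the $U(X_i)$, separately for true and false nulls. With probability at least $1-4/n$,
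\[
\sqrt{V'}\ge\sqrt{H(A)}-4\sqrt{\log n},\qquad\sqrt{T'}\ge\sqrt{S(A^c)}-4\sqrt{\log n}.
\]
By Lemma~\ref{lem:phi}, the loss of $\R$ is at least $(\sqrt\rho-C\sqrt\zeta)_+^2$ with probability $1-C/n$. This proves the lower bound.

\paragraph{The AGG case.}
For fixed $x$ and large $n$, unimodality gives
\[
f(\mu+x)\ge\frac{\Psi(\mu+x)-\Psi(2\mu)}{\mu-x}=n^{-r+o(1)}.
\]
If $r<\beta$, then $u_n(x)\to\infty$, and Lemma~\ref{lem:hopeless} applies. \qed

\subsection{Analysis of Step 1}

Let $\cE_n$ be the event on which the following two statements hold.
\begin{itemize}
\item The inequality \eqref{compat} holds with $G$ in place of $\tilde G$.
\item For every positive $\hat\mu\in n^{-1}\mathbb{Z}$ with $|\hat\mu-\mu|\le1$, every $k\le n$ and every $A\in\A_k(\hat\mu)$, each of the counts
\begin{equation}\label{counts}
V=N_0(A),\qquad T=N_1(A^c),\qquad W=N_0(A^c-\hat\mu)
\end{equation}
has its square root within $C\sqrt{k\log n}$ of the square root of its mean.
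\end{itemize}
Since $\log|\A_k(\hat\mu)|\le Ck\log n$, Lemma~\ref{lem:conc} and a union bound give $\P(\cE_n^c)\le C/n$ for a suitable absolute constant. The loss is at most $2$, so it suffices to bound it along an arbitrary sequence of outcomes in $\cE_n$. We fix such a sequence until the end of Section~\ref{sec:proofmain}, and the arguments are deterministic.

Every compatible candidate satisfies
\begin{equation}\label{close}
|\tilde G(I)-G(I)|\le16\sqrt{G(I)\log n}+64\log n
\end{equation}
for all intervals $I$. Since $m,\tilde m\le n/\log n$, it follows that
\begin{equation}\label{bulk}
\sup_I|\tilde Q(I)-Q(I)|=O(1/\log n).
\end{equation}

\begin{lem}\label{lem:unimodal}
If compatible candidates exist along a subsequence, then $Q$ has a unimodal density $f$. Along that subsequence the modes of $\tilde f$ stay bounded and $\tilde f\to f$ in $L^1$.
\end{lem}

\begin{proof}
Suppose the modes converge in $[-\infty,\infty]$. By \eqref{bulk}, the distribution function of $Q$ is convex to the left of the limit and concave to its right. So the limit is finite, and $Q$, being atomless, has a unimodal density. Derivatives of convergent convex functions converge almost everywhere, and Scheff\'e's lemma finishes the proof.
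\end{proof}

Now let $f$ be unimodal with support unbounded on the right. The truth is then a compatible candidate. If $\limsup\rho<1$, then $\mu\to\infty$. Indeed, if $\mu\le M$, then $f(\mu+x)\ge\min(f(x),f(x+M))$, which is positive wherever $f(x)$ is, and Lemma~\ref{lem:hopeless} gives $\rho\to1$.

For the selected candidate, put
\[
c_n=\frac{\tilde m}{m},\qquad\Delta_n=\tilde\mu-\mu,\qquad\tilde u_n(x)=\frac{n-\tilde m}{m}\tilde f(\mu+x),\qquad w_n(x)=c_n\tilde f(x-\Delta_n).
\]
When $\mu\to\infty$, both $u_n$ and $\tilde u_n$ are eventually nonincreasing on any fixed right half-line. If $\zeta\to0$, then \eqref{close} gives
\begin{equation}\label{local}
\int_I(\tilde u_n+w_n)=\int_I(u_n+f)+O(\sqrt\zeta)
\end{equation}
for every compact interval $I$ on which $u_n$ stays bounded.

\begin{lem}\label{lem:ident}
Suppose that $\zeta\to0$, that $\mu\to\infty$, and that one of the following holds.
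\begin{enumerate}
\item[(I)] $u_n\to0$ on $(x_-,\infty)$, where either $x_-=-\infty$, or $f$ is continuous and $x_-$ is the left end of its support.
\item[(II)] $f\in\U$ satisfies {\rm(T)} and $\limsup\rho<1$.
\end{enumerate}
Then $c_n\to1$ and $\Delta_n\to0$.
\end{lem}

\begin{proof}
We may assume that $c_n\to c\in[0,\infty]$ and $\Delta_n\to\Delta\in[-\infty,\infty]$.

\emph{Case (I).} Let $x>x_-$ and let $I\subset(x_-,x)$ be a compact interval. By monotonicity and \eqref{local}, $\limsup\tilde u_n(x)\le\sup_If$. Moving $I$ toward $x_-$ shows that $\tilde u_n(x)\to0$. Therefore
\[
\int_Iw_n\to Q(I)\qquad\text{for every compact interval }I\subset(x_-,\infty).
\]
Choose three successive disjoint intervals of equal length in $(x_-,\infty)$, with the middle one having strictly the largest $Q$-mass. Eventually $w_n$ is not monotone on their convex hull, so its modes lie there. Thus $\Delta$ is finite. Taking $I$ far to the right shows that $0<c<\infty$. Hence $cf(x-\Delta)=f(x)$ for almost all $x>x_-$.

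If $x_-$ is finite and $\Delta<0$, letting $x\downarrow x_-$ gives $f(x_-+|\Delta|)=0$, which is impossible. In the other cases, integration gives $c=1$, and then $\Delta=0$.

\emph{Case (II).} By Helly's theorem, we may assume that $u_n\to u$ and $\tilde u_n\to\tilde u$ pointwise, with nonincreasing limits valued in $[0,\infty]$. By Lemma~\ref{lem:hopeless}, $u$ is not identically infinite. Let $\Omega$ be the interior of $\{u<\infty\}$, which is a right half-line or $\bbR$. By \eqref{local}, $\tilde u_n$ and $w_n$ have bounded integrals on compact subsets of $\Omega$.

If $\Delta$ is finite, then $c<\infty$ and $w_n\to w=cf(\cdot-\Delta)$ in $L^1$. If $\Delta=+\infty$ or $\Delta=-\infty$, then $w_n$ is eventually monotone on each compact set. We may then assume that it converges on $\Omega$ to a finite limit $w$, which is nondecreasing or nonincreasing respectively. In all cases,
\begin{equation}\label{limit}
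u+f=\tilde u+w\quad\text{almost everywhere on }\Omega.
\end{equation}

Call a function $p$ \emph{geometric} if $p(x+1)=\lambda p(x)$ almost everywhere on $\Omega$ for some $\lambda\in[0,1]$. We record three facts.
\begin{itemize}
\item By (T), $u$ is geometric with ratio $\kappa$, and $\Omega=\bbR$ if $\kappa>0$.
\item The function $\tilde u$ is geometric. Indeed, (T) gives $\irr(f)\to0$, hence $\irr(\tilde f)\to0$. For $x\in\Omega$ we have $\tilde f(\mu+x)=O(1/\log n)$, so \eqref{irr} applies at $\mu+x$.
\item If $\Delta=-\infty$, then $w$ is geometric. If $c_n\ge(\log n)^{3/4}$ along a subsequence, then $\tilde f(x-\Delta_n)=O((\log n)^{-3/4})$ for $x\in\Omega$, and \eqref{irr} applies again. Otherwise \eqref{bulk} gives $c_nQ(I-\Delta_n)\to\int_Iw$, and (T) applies.
\end{itemize}

Suppose that $\kappa=0$. Then $u=0$ on a half-line, and $f$ decays faster than any exponential. A nonnegative geometric function that is at most $f$ on a half-line must therefore vanish on a half-line. So \eqref{limit} gives $\tilde u=0$ and $w=f$ on a half-line. This excludes $\Delta=-\infty$, and it excludes $\Delta=+\infty$ because $w$ would be nondecreasing. Hence $f=cf(\cdot-\Delta)$ on a half-line. Superexponential decay forces $\Delta=0$, and then $c=1$.

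Suppose that $\kappa>0$, so that $\Omega=\bbR$. A linear combination of geometric functions on $\bbR$ that tends to $0$ at $-\infty$ vanishes almost everywhere. This is because, along $x-j$ with $j\in\mathbb{N}$, it is a combination of sequences $\lambda^{-j}$ with $0<\lambda\le1$. We apply this in each case.
\begin{itemize}
\item If $\Delta=-\infty$, then $f=\tilde u+w-u$ vanishes, which is absurd.
\item If $\Delta=+\infty$ and $\kappa<1$, then $w\le u+f\to0$ at $+\infty$. So $w=0$, and $f=\tilde u-u$ again vanishes.
\item If $\Delta=+\infty$ and $\kappa=1$, then $u$ is constant. The function $\tilde u$ is bounded, monotone and geometric, so it is constant too. Then $f$ is nondecreasing, which is absurd.
\item If $\Delta$ is finite, then $f-cf(\cdot-\Delta)=\tilde u-u$ vanishes. Hence $c=1$ and $\Delta=0$.\qedhere
\end{itemize}
\end{proof}

If $f\in\U$ and $\rho\to0$, then (I) holds with $x_-$ the left end of the support. This follows from $\int\min(u_n,f)\to0$ and the monotonicity of $u_n$. In that situation we also need a rate. Put
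\[
\bar c_n=\frac{\tilde m(n-m)}{m(n-\tilde m)},\qquad\sigma=\ell_*+\sqrt\zeta,
\]
and note that $|c_n-1|\le|\bar c_n-1|$.

\begin{lem}\label{lem:rate}
If $f\in\U$ satisfies {\rm(F)}, $\rho\to0$ and $\zeta\to0$, then $|\bar c_n-1|+|\Delta_n|=O(\sigma)$.
\end{lem}

\begin{proof}
Fix $y$. For large $n$ we have $s\le h$ on $(-\infty,y+1]$. To the left of a mode this holds because $f(x-\mu)\le f(x)$, and on the remaining compact interval it holds because $\eps\to0$. So $S(-\infty,y+1]\le m\ell_*$. By \eqref{close} and the inequality $G(-\infty,z]\le nQ(-\infty,z]$,
\[
\tilde S(-\infty,y]\le\frac{\tilde m}{n-\tilde m}\,\tilde G(-\infty,y-\tilde\mu]\le CS(-\infty,y+1]+C\log n=O(m\sigma).
\]
Using \eqref{close} again, $(n-\tilde m)\tilde Q(I)=(n-m)Q(I)+O(n\sigma)$, uniformly over intervals $I\subset(-\infty,y]$.

Now fix $I=[x,x']\subset(x_-,\infty)$. The last estimate gives $\int_Iw_n=\bar c_nQ(I-\Delta_n)+O(\sigma)$. Eventually $u_n\le f$ on $I$, so $\int_Iu_n\le\ell_*$. By \eqref{local} and the continuity of $f$,
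\[
\int_x^{x'}\tilde u_n=(1-\bar c_n)Q(I)+\Delta_n\big(f(x')-f(x)\big)+o(|\Delta_n|)+O(\sigma).
\]
Suppose that $e_n=|1-\bar c_n|+|\Delta_n|$ satisfies $e_n/\sigma\to\infty$ along a subsequence. We may assume that $(1-\bar c_n,\Delta_n)/e_n\to(\alpha_1,\alpha_2)\ne(0,0)$. Put
\[
\Gamma(x)=\alpha_1Q(-\infty,x]+\alpha_2f(x).
\]
Then $\Gamma(x')-\Gamma(x)=\lim e_n^{-1}\int_x^{x'}\tilde u_n$. Since $\tilde u_n$ is nonnegative and nonincreasing, $\Gamma$ is nondecreasing and concave on $(x_-,\infty)$. It tends to $0$ at $x_-$.

If $x_-=-\infty$, then $\Gamma$ is bounded and concave on $\bbR$, hence zero. If $x_-$ is finite, then (F) and the Cauchy--Schwarz inequality give $f(x)=o(x-x_-)$ as $x\downarrow x_-$. So $\Gamma(x)=o(x-x_-)$, and concavity again forces $\Gamma=0$. Letting $x\to\infty$ gives $\alpha_1=0$, and then $\alpha_2=0$. This is a contradiction.
\end{proof}

\subsection{Analysis of Step 2}

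In this subsection $f$ is unimodal with support unbounded on the right, and we assume that $\zeta\to0$, $\mu\to\infty$, $c_n\to1$ and $\Delta_n\to0$. We write $\A_k$ for $\A_k(\hat\mu)$.

\begin{lem}\label{lem:approx}
Fix $k$. For large $n$ and every Borel set $A$, there is $A'\in\A_k$ such that $v(A')-v(A)$ and $t(A')-t(A)$ are both at most $2\ell(A)/k+C/m$.
\end{lem}

\begin{proof}
Let $x_0$ be a mode of $f$. We use repeatedly that $f(x)\le1/|x-x_0|$. Put $z=\mu+x_0$, and let $a$ be the first grid point in $[z,\infty)$. We modify $A$ in four regions, keeping track of $H(A)$ and $S(A^c)$.

\emph{The two ends.} Remove from $A$ its parts in $(-\infty,x_0]$ and $[y_J,\infty)$. On the first set, $s\le\eps h$. On the second, $s=\eps h+m(f(\cdot-\mu)-f)$, and the last term is nonnegative. Its integral there is at most $m\mu f(y_J-\mu)\le m\mu/(y_J-z)\le C$, since $y_J-z\ge n\hat\mu$. So $S(A^c)$ grows by at most $\eps H(A)+C$.

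\emph{Between the modes.} On $[x_0,z]$, $h$ is nonincreasing and $s$ is nondecreasing. Replace $A\cap[x_0,z]$ by the interval $[\tau,z]$ of the same Lebesgue measure. Neither $H(A)$ nor $S(A^c)$ grows. Round $\tau$ up to the grid if $\tau\le x_0+\mu/2$, and down otherwise. The density of the resulting error is at most $Cn/\mu$, so rounding costs at most $Cbn/\mu\le C$.

\emph{Next to the mode.} Include all of $[z,y_1)$. Its $H$-mass is at most $3bn/\mu\le C$.

\emph{The cells.} Let $B_j=[y_j,y_{j+1})$. For $1\le j<J$, let $\pi_j$ be the fraction of the length of $B_{j-1}$ that is covered by the original set $A$. Both $h$ and $s$ are nonincreasing on $[a,\infty)$, and consecutive cell lengths have ratio $1+1/k$. Hence
\[
\pi_jH(B_j)\le(1+\tfrac1k)H(A\cap B_{j-1}),\qquad(1-\pi_j)S(B_j)\le(1+\tfrac1k)S(A^c\cap B_{j-1}).
\]
If two weights are fractional, we can move them until one equals $0$ or $1$, keeping $\sum\pi_jH(B_j)$ fixed and not decreasing $\sum\pi_jS(B_j)$. So we may assume that at most one weight is fractional. Include the cells of weight $1$. Include the fractional cell $B_j$ if and only if $h(y_j)\le s(y_j)$. This last choice costs at most
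\[
\frac{y_j-a}{k}\min(h(y_j),s(y_j))\le\frac1k\int_a^{y_j}\min(h,s)\le\frac{m\ell_*}{k}.
\]
Adding up the costs, and using $\eps\le1/k$ and $\ell_*\le\ell(A)$, gives the result.
\end{proof}

We next express $\hat L$ through the counts \eqref{counts}. Let $A\in\A_k$, $\nu=N(A)/m$ and $d=D(A)/m$. We have $N((A-\hat\mu)\setminus A)=n-m-W+e$, where
\[
e=N_1((A-\hat\mu)\setminus A)-N_0((A-\hat\mu)\cap A)\in[-V,T].
\]
Hence
\begin{equation}\label{nud}
\nu=1+\frac{V-T}{m},\qquad d=\bar c_n(1-\hat t),\qquad\text{where }\hat t=\frac{W-e}{n-m}.
\end{equation}
For $0<\delta<1$, put
\[
\omega_\delta=\int\big(|f(x-\hat\mu+\mu)-f(x)|-\delta f(x)\big)_+\,dx.
\]
Then $\omega_\delta\to0$, by continuity of translation in $L^1$, and $|Q(A^c-\hat\mu)-t(A)|\le\delta t(A)+\omega_\delta$. We use the elementary inequality
\begin{equation}\label{elem}
|p-q|\le\delta q+(1+1/\delta)(\sqrt p-\sqrt q)^2,\qquad p,q\ge0.
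\end{equation}
Together with the definition of $\cE_n$ and $\eps\to0$, it shows that for large $n$, uniformly in $k$ and $A\in\A_k$,
\begin{equation}\label{dev}
\Big|\frac Vm-v(A)\Big|+\Big|\frac Tm-t(A)\Big|+|\hat t-t(A)|\le C\delta\ell(A)+C_\delta k\zeta+C\omega_\delta.
\end{equation}
Here and below $C$ does not depend on $\delta$, while $C_\delta$ may.

\begin{lem}\label{lem:first}
If $\limsup\rho<1$, then $\hat k\zeta\to0$, and both $\psi(\hat A)$ and the loss of $\hat\R$ are at most $\rho+o(1)$.
\end{lem}

\begin{proof}
For every $A$, we have $d/c_n\le n/(n-\tilde m)\to1$ and $1-2d/c_n\le\hat L(A)\le2$. Comparing with $k=1$ in \eqref{pen} gives $\hat k^2\zeta=O(1)$, so $\hat k\zeta\to0$.

We claim that for any sequence $A\in\A_k$ with $k\zeta\to0$,
\begin{equation}\label{claim}
\min(\hat L(A),1)-\psi(A)\to0.
\end{equation}
Assume that $(v(A),t(A))\to(v,t)\in[0,\infty]\times[0,1]$. If $v=\infty$, then $\nu\to\infty$, so $\liminf\hat L(A)\ge1$, while $\psi(A)\to1$. If $v<\infty$, then \eqref{nud} and \eqref{dev} give $\nu\to1+v-t$ and $d\to1-t$. For $t=1$ we again have $\liminf\hat L(A)\ge1$ and $\psi(A)\to1$. For $t<1$ we have $\hat L(A)\to\varphi(v,t)$. This proves \eqref{claim}.

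Take $A$ with $\psi(A)\le\rho+1/n$. Since $\limsup\rho<1$, the sequence $\ell(A)$ is bounded. For fixed $k$, Lemmas~\ref{lem:approx} and~\ref{lem:phi} give $A'\in\A_k$ with $\psi(A')\le\rho+C/\sqrt k+o(1)$. By \eqref{pen} and \eqref{claim}, $\psi(\hat A)\le\psi(A')+o(1)$. Letting $k\to\infty$ gives $\psi(\hat A)\le\rho+o(1)$.

By Lemma~\ref{lem:phi} and $\hat k\zeta\to0$, the same bound holds for $\psi(V/m,T/m)$ at $\hat A$. This quantity is eventually below $1$, so it equals the loss.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:agg} and~\ref{thm:main}}\label{sec:proofmain}

\paragraph{Theorem~\ref{thm:main}, parts (a) and (c).}
Since $\zeta\to0$, Theorem~\ref{thm:oracle} gives $\rho-R_*\to0$. Case (I) of Lemma~\ref{lem:ident} holds in part (a), and case (II) holds in part (c). Lemma~\ref{lem:first} gives both conclusions.

\paragraph{Theorem~\ref{thm:main}, part (b).}
Suppose that $R_*\to0$ and $\zeta\to0$, so that $\rho\to0$. Fix a small $\delta>0$. By Lemma~\ref{lem:rate}, $|\hat\mu-\mu|=O(\sigma)$.

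We first bound $\omega_\delta$. Let $\eta$ be as in (F). By uniform continuity, for large $n$ the integrand of $\omega_\delta$ vanishes where $f(x)\ge\eta/2$. Elsewhere, both values of $f$ in it are at most $\eta$. So \eqref{elem} and (F) give
\[
\omega_\delta\le C_\delta(\hat\mu-\mu)^2=O(\sigma^2).
\]

Let $k_0=\lceil1/\delta\rceil$. Lemma~\ref{lem:approx}, applied to $\{s>h\}$, gives $A'\in\A_{k_0}$ with $\ell(A')\le(1+4\delta)\ell_*+C\zeta$. Let $(k,A)$ be either $(k_0,A')$ or $(\hat k,\hat A)$. In both cases $\ell(A)\to0$ and $k\zeta\to0$, in the second by Lemma~\ref{lem:first}. Thus $Y=(V+T)/m+|\hat t|$ tends to $0$, and $\nu$ and $d$ tend to $1$. In either branch of its definition,
\[
\hat L(A)=\nu-2d+c_n+O\big((\nu-1)^2+(d-1)^2+(c_n-1)^2\big).
\]
By \eqref{nud} and Lemma~\ref{lem:rate},
\[
\hat L(A)=K_n+\frac{V-T}{m}+2\hat t+O(\sigma^2+Y^2),\qquad K_n=1-2\bar c_n+c_n.
\]
The offset $K_n$ can be much larger than $\ell_*$, but it does not depend on $A$. We have $Y^2=o(Y)$ and $\sigma^2\le2\ell_*^2+2\zeta=o(\ell(A))+2\zeta$. So \eqref{dev} gives, for large $n$,
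\[
|\hat L(A)-K_n-\ell(A)|\le C\delta\ell(A)+C_\delta k\zeta.
\]
Comparing the two pairs in \eqref{pen}, we obtain
\[
(1-C\delta)\ell(\hat A)+\big(\hat k^2/2-C_\delta\hat k\big)\zeta\le(1+C\delta)\ell_*+C_\delta\zeta.
\]
Apply \eqref{dev} once more, now to the counts of $\hat A$. The resulting term $C_\delta\hat k\zeta$ is absorbed by $\hat k^2\zeta/2$, up to $C_\delta\zeta$. Therefore
\[
\frac{V+T}{m}\le(1+C\delta)\ell_*+C_\delta\zeta.
\]
By Lemma~\ref{lem:phi}, the loss obeys a bound of the same form. That lemma and Theorem~\ref{thm:oracle} also give $\ell_*\le(1+\delta)R_*+C_\delta\zeta$ for large $n$. Since $\P(\cE_n^c)=O(\zeta)$, we conclude that for every $\delta>0$,
\begin{equation}\label{sharp}
\risk(\hat\R)\le(1+\delta)R_*+O(\zeta).
\end{equation}
This proves the second claim of (b).

If the first claim failed, $\risk(\hat\R)/(R_*+\zeta)$ would tend to infinity along some sequence of triples $(n,m,\mu)$. The risk is at most $2$, so $R_*+\zeta\to0$ along that sequence, which contradicts \eqref{sharp}.

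The final statement of the theorem follows from (b) and (c) by passing to subsequences on which $R_*$ converges. \qed

\paragraph{Theorem~\ref{thm:agg}.}
Suppose first that $Q$ has a unimodal density. For each $x$ and large $n$, we have $f(\mu+x)\le\Psi(\mu+x-1)=n^{-r+o(1)}$. So $u_n\to0$ on $\bbR$, and $\ell_*\to0$ by dominated convergence. Case (I) of Lemma~\ref{lem:ident} holds with $x_-=-\infty$, and Lemma~\ref{lem:first} gives the result.

Otherwise, Lemma~\ref{lem:unimodal} shows that the gap rule is used for all large $n$. Put $\bar G(x)=G[x,\infty)$ and $\lambda=(\beta/r)^{1/\gamma}<1$. On $\cE_n$ we have $\bar G(X_{(j)})\sim j$, uniformly over $j\ge(\log n)^2$. For each fixed $p\in(\lambda,1)$,
\begin{equation}\label{plateau}
H[p\mu,\infty)=o(m),\qquad S(-\infty,p\mu)=o(m),
\end{equation}
so $\bar G(p\mu)\sim m$. Taking $j=\lfloor m/2\rfloor$ shows that the maximal ratio is at least $1/\lambda-o(1)$. Let $x=X_{(4j)}$ and $y=X_{(j)}$ for the maximizing $j$. Then
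\[
x\to\infty,\qquad y/x\ge1/\lambda-o(1),\qquad\bar G(y)/\bar G(x)\to1/4.
\]

Fix a small $\delta>0$. The AGG property gives $\Psi((1+\delta)z)/\Psi(z)\to0$ as $z\to\infty$. It follows that $\bar G((1+\delta)z)/\bar G(z)\to0$ in each of two situations.
\begin{itemize}
\item If $z\to\infty$ and $z\le(\lambda-\delta)\mu$, use $m=o(n\Psi(z))$.
\item If $z\ge(1+\delta)\mu$, use $(1+\delta)z-\mu\ge(1+\delta)(z-\mu)$ for the second component of $\bar G$.
\end{itemize}
Taking $z=x$ in the first situation and $z=y/(1+\delta)$ in the second shows that eventually $x>(\lambda-\delta)\mu$ and $y<(1+\delta)^2\mu$. As $\delta$ is arbitrary, $x\sim\lambda\mu$ and $y\sim\mu$.

So there are fixed $\lambda<p_1<p_2<1$ such that, on $\cE_n$, the threshold lies in $[p_1\mu,p_2\mu]$ for large $n$. By Lemma~\ref{lem:phi} and \eqref{plateau},
\[
\risk(\hat\R)\le\frac4m\big(H[p_1\mu,\infty)+S(-\infty,p_2\mu)\big)+\frac Cn\to0.\tag*{\qed}
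\]

\subsection{Proof of Corollary~\ref{cor:normal}}

In (a), $u_n\to\infty$ on $(-\infty,-\theta)$. So any sequence of sets with bounded $v(A)$ has $t(A)\ge\Phi(-\theta)-o(1)$, while $\psi(A)\to1$ if $v(A)\to\infty$. For $\delta>0$, the set $[\mu-\theta+\delta,\infty)$ has $v\to0$ and $t=\Phi(\delta-\theta)$. Thus $\rho\to1-\Phi(\theta)$, and Theorems~\ref{thm:oracle} and~\ref{thm:main}(c) apply.

In (b), $h$ and $s$ cross at $\tau=\mu/2+\log(1/\eps)/\mu$. With $\phi=\Phi'$, Mills' ratio gives
\[
\ell_*\sim\phi(\mu-\tau)\Big(\frac1\tau+\frac1{\mu-\tau}\Big),
\]
which is asymptotic to the stated expression. The upper bound on $r$ is equivalent to $(r-\beta)^2/(4r)<1-\beta$, so $\zeta=o(\ell_*)$. Apply Lemma~\ref{lem:phi} and Theorems~\ref{thm:oracle} and~\ref{thm:main}(b). \qed

\subsection{Proof of Theorem~\ref{thm:limits}}

\paragraph{Part (a).}
Let $f_0(x)\propto\exp(-|x|^\gamma/\gamma)$. Take a locally finite partition of unity $(\chi_l)$ on $[0,\infty)$ by piecewise linear hat functions. Write $f_0(x)\chi_l(|x|)=p_lg_l(x)$, where $g_l$ is a density. Group the indices into consecutive finite blocks $B_1,B_2,\dots$, with weights $P_j=\sum_{l\in B_j}p_l$. By the support of a block we mean the union of the supports of its hats. Choosing short blocks and then subdividing them finely, we can arrange the following.
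\begin{itemize}
\item The support of each block has diameter at most $1$.
\item If the support of $B_j$ meets $[y,\infty)$, where $y\ge1$, then $P_j\le\exp(-y^{2\gamma})$.
\item Each hat in $B_j$ is supported on an interval of length at most $2^{-j}$.
\end{itemize}
Independently for each $j$, draw $l_j\in B_j$ with probabilities $p_l/P_j$, and set $f=\sum_jP_jg_{l_j}$.

Every realization of $f$ is continuous and symmetric. It is AGG, because the absolute values of draws from $f$ and $f_0$ can be coupled to differ by at most $1$. The set $\{f>0\}$ has finite Lebesgue measure, so $Q(\{f>0\}-\mu)\to0$ as $\mu\to\infty$. The region $A=\{f=0\}$ therefore has $v(A)=0$ and $t(A)\to0$. Hence $R_*\to0$.

Call a block \emph{far} if its support meets $[\mu/2,\infty)$. Let $f^\circ$ be obtained from $f$ by replacing $P_jg_{l_j}$ with $\sum_{l\in B_j}p_lg_l$ in every far block. Condition on the draws $l_j$ in the other blocks. Samples of size $n$ from $f$ and $f^\circ$ can then be coupled to agree unless two observations come from the same far block. That has probability at most $n^2\exp(-(\mu/2)^{2\gamma})\to0$.

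We have $f^\circ=f_0$ on $[\mu/2,\infty)$, and $f^\circ=f$ on any fixed compact set for large $n$. Since $r<\beta$, Lemma~\ref{lem:hopeless} and Theorem~\ref{thm:oracle} show that the oracle risk under $f^\circ$ tends to $1$ for every realization. So the risk of $\R$, averaged over $f$, is at least $1-o(1)$. By the reverse Fatou lemma, some realization has $\limsup\risk(\R)\ge1$.

\paragraph{Part (b).}
A \emph{tent} is a continuous density supported on some $[-1,z]$ with $z\ge1$, made of finitely many linear pieces, with positive slopes on $(-1,0)$ and negative slopes on $(0,z)$. If $g$ is a tent and $0<\mu\le z$, then $(1-e)g+eg(\cdot-\mu)$ is a tent on $[-1,z+\mu]$ for all small $e>0$.

Start from $f_1(x)=(1-|x|)_+$. Suppose that $f_k$ is a tent on $[-1,z]$ with $\|f_k-f_1\|_1\le10^{-6}$, and let $Q_k$ be its law. For large $n$, put
\[
e_1=n^{-1/2},\qquad e_2=10^{-3}e_1,\qquad\mu_1=z-\tfrac12,\qquad\mu_2=z.
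\]
Let $\F_1$ and $\F_2$ be independent random sets, with $\F_j$ containing each index independently with probability $e_j$. Observe
\[
X_i=Z_i+\mu_1\mathbb{I}\{i\in\F_1\}+\mu_2\mathbb{I}\{i\in\F_2\},\qquad Z_i\sim Q_k.
\]
For each $j\in\{1,2\}$, given $|\F_j|=m$, these data follow \eqref{model} with false nulls $\F_j$ and shift $\mu_j$. The noise density is the tent
\[
f^{(j)}=(1-e_{3-j})f_k+e_{3-j}f_k(\cdot-\mu_{3-j}).
\]
Suppose that $m\sim ne_j$. Take $A=[z,\infty)$ for $j=1$ and $A=[z+\frac12,\infty)$ for $j=2$. In both cases $1-t(A)\ge1/8-10^{-6}$ and $v(A)\le10^{-3}+o(1)$. By Theorem~\ref{thm:oracle}, $R_*\le0.89$ for large $n$.

We claim that the losses of $\R$ with respect to $\F_1$ and $\F_2$ sum to at least $2-o_\P(1)$. This is clear if $\R$ is empty. Otherwise the $j$th loss is $2-a_j-b_j$, where $a_j=|\R\cap\F_j|/|\F_j|$ and $b_j=|\R\cap\F_j|/|\R|$. If $|\R|\le n^{1/4}$, then $a_j=o_\P(1)$. If $|\R|\ge n^{3/4}$, then $b_j=o_\P(1)$. The claim holds in both cases.

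In the remaining case, $b_1+b_2\le1+o_\P(1)$, because $|\F_1\cap\F_2|=O_\P(1)$. Given the data, an observation in $[-\frac12,z-\frac1{10}]$ belongs to $\F_j$ with probability $O(n^{-1/2})$, and no member of $\F_j$ lies below $-\frac12$. So only $O_\P(n^{1/4})$ rejected members of $\F_j$ lie below $z-\frac1{10}$. Therefore
\[
a_1+a_2\le Q_k[\tfrac25,\infty)+Q_k[-\tfrac1{10},\infty)+o_\P(1)\le0.8+o_\P(1),
\]
and the claim follows.

Hence, for a large enough $n=n_k$, there are $j$ and $m\asymp\sqrt n$ such that, in the model with parameters $(f^{(j)},m,\mu_j)$, we have $R_*\le0.89$ and $\risk(\R)\ge1-1/k$. Set $f_{k+1}=f^{(j)}$. We also require $n_k^{-1/2}\le10^{-7}2^{-k}/n_{k-1}$, with $n_0=1$. This keeps every $f_k$ within $10^{-6}$ of $f_1$ in $L^1$.

The $f_k$ converge uniformly and in $L^1$ to a continuous unimodal density $f$. It is positive on $(-1,\infty)$, since it is at least $f_k/2$ for every $k$. So $f\in\U$. Finally, $n_k\|f-f_{k+1}\|_1\to0$, so at sample size $n_k$ all risks under $f$ and $f_{k+1}$ differ by $o(1)$.

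\paragraph{Part (c).}
We use the second moment method, as in the detection problem \citep{ingster}. Put $a=\sqrt{(\log n)/m}\to\infty$ and $M=\sqrt{an/m}$. Split $[M,2M)$ into $K=\lfloor n^{1/4}\rfloor$ equal intervals $I_j$, with midpoints $\mu_j$. For $\mu\in[M,2M]$ and fixed $x$ we have $u_n(x)=O(1/a)$. So $R_*\le4\ell_*\to0$ for any choice of $j$.

Let $\P_0$ be the law of pure noise and $\P_j$ the law of the data with shift $\mu_j$. Write $\Lambda_j=d\P_j/d\P_0$. For the Cauchy density, $\int f(x-\mu)^2/f(x)\,dx=1+\mu^2/2$. Let $\F'$ be an independent copy of $\F$. The hypergeometric law is dominated by the binomial law in the convex order \citep[Theorem~4]{hoeffding}, so
\[
\E_0\Lambda_j^2=\E(1+\mu_j^2/2)^{|\F\cap\F'|}\le\exp\Big(\frac{m^2\mu_j^2}{2n}\Big)\le e^{2ma}=n^{o(1)}.
\]
Let $Y_j$ be the fraction of rejected observations that lie in $I_j$, with $Y_j=0$ if there are no rejections. Since $\sum_jY_j\le1$, some $j$ has $\E_0Y_j\le1/K$. For this $j$, the Cauchy--Schwarz inequality gives $\E_jY_j\le(n^{o(1)}/K)^{1/2}\to0$.

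The interval $I_j$ has length at least $n^{1/5}$. Under $\P_j$, it therefore contains all the false nulls with probability tending to $1$. On that event the loss is at least $1-Y_j$. Taking $\mu=\mu_j$ completes the proof. \qed

\end{document}
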